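\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Lipschitz stability for two-phase flow with sharp interface]
{Lipschitz stability and weak-strong uniqueness for the Navier--Stokes
equation for two fluids with different viscosities}
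\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flow of two immiscible viscous incompressible fluids with surface
tension. In two and three dimensions, Fischer and Hensel proved that the
relative entropy $E$ between a varifold solution and a strong solution obeys
$E(T)\le CE(0)^{\exp(-CT)}$, provided that $E(0)$ is small. We prove the bound
$E(T)\le Ce^{CT}E(0)$, whose dependence on $E(0)$ is optimal. It holds for
arbitrary viscosities and densities, in every dimension, without smallness,
and for a larger class of strong solutions. We also identify the leading part
of the error in the velocity gradient. The proof rests on an approximation of
the weak interface by a graph that is Lipschitz in space and time, and on a
local solenoidal field that moves the kink of the strong velocity onto this
graph.
\end{abstract}

\maketitle

\section{Introduction}

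A drop of one viscous fluid inside another may break up in finite time. A
global theory of such flows therefore has to work with weak solutions, and
these have to be compared with the classical solution for as long as the
latter exists. The qualitative question is whether equal initial data lead to
equal solutions. The quantitative question is how much an error in the data
can be amplified. For a single fluid, the energy method of Leray
\cite{Leray} answers both: the distance between a weak solution and a regular
one remains bounded by a multiple of its initial value.

In the present work we establish this Lipschitz dependence for two fluids
separated by a sharp interface with surface tension; see
Theorem~\ref{thm:main}. To our knowledge, it was previously available only
when the two viscosities agree.

\subsection{The free boundary problem for two fluids}

Let $\chi$ be the indicator function of the first fluid, $v$ the velocity, and
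$p$ the pressure. With $Dv:=\frac12(\nabla v+\nabla v^T)$, the equations in
$\Rd$ read
\begin{equation}\label{eq:NS}
\begin{aligned}
\partial_t\chi+v\cdot\nabla\chi&=0,\qquad \nabla\cdot v=0,\\
\rho(\chi)\big(\partial_tv+(v\cdot\nabla)v\big)
&=\nabla\cdot(2\mu(\chi)Dv)-\nabla p+\sigma H|\nabla\chi|.
\end{aligned}
\end{equation}
Here $H$ is the mean curvature vector of the interface,
$\rho(\chi)=\rho^+\chi+\rho^-(1-\chi)$, and
$\mu(\chi)=\mu^+\chi+\mu^-(1-\chi)$. The constants
$\sigma,\rho^\pm,\mu^\pm$ are positive. For the short-time theory of strong
solutions we refer to Denisova \cite{Denisova} and to Pr\"uss and Simonett
\cite{PS}. Global varifold solutions were constructed by Abels \cite{Abels}.

\subsection{Relative entropies in interface evolution}

The relative entropy method goes back to Dafermos \cite{Dafermos} and DiPerna
\cite{DiPerna}. Jerrard and Smets \cite{JS} used it for moving curves, and
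Fischer and Hensel \cite{FH} developed it for \eqref{eq:NS}. For
$d\in\{2,3\}$, the main theorem of \cite{FH} gives weak-strong uniqueness of
varifold solutions and the estimate
\begin{equation}\label{eq:FH}
E(T)\le C\,E(0)^{e^{-CT}}\qquad\text{if }E(0)\le c.
\end{equation}
This is H\"older dependence on the data, with an exponent that decays
exponentially in time. A linear estimate is obtained there for $\mu^+=\mu^-$.

Hensel and Marveggio \cite{HM} extended the linear estimate to planar domains
with a ninety degree contact angle, again for equal viscosities. The method
has also been applied to multiphase mean curvature flow \cite{FHLS1}, to the
Mullins--Sekerka equation \cite{FHLS2}, and to sharp interface limits of
Navier--Stokes/Allen--Cahn systems with constant viscosity \cite{AFM,HL}.
Such limits with different viscosities have been studied by asymptotic
expansions, see for instance \cite{AM}. We know of no earlier improvement of
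\eqref{eq:FH} for $\mu^+\ne\mu^-$.

\subsection{Lipschitz approximation}

We take from \cite{FH} the relative entropy, the description of the interface
error by a height function, and the idea of compensating the jump of
$\nabla v$ by an auxiliary vector field. What is new is the construction of
this field.

It draws on several established techniques. Truncation along level sets of a
maximal function is used by Acerbi and Fusco \cite{AF} and, for evolution
equations, by Kinnunen and Lewis \cite{KL}. Geometric versions approximate
surfaces of small excess by Lipschitz graphs, see \cite{DLS,Maggi} and, for
Brakke flows, \cite{KT}. We record the outcome by a pointwise inequality in
the manner of Haj{\l}asz \cite{Hajlasz}. Preserving incompressibility by
working with a potential is familiar from solenoidal Lipschitz truncation
\cite{BDS}. A reduction to graphs also appears in \cite{FHLS2}, where it is
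provided by the dissipation. In \eqref{eq:NS} the dissipation gives no such
regularity of the interface.

\section{Main results}

Our main result is the following. The notions it uses are defined directly
afterwards.

\begin{theorem}[Lipschitz stability and weak-strong uniqueness]\label{thm:main}
Let $d\ge2$ and $T_*\in(0,\infty]$. On $[0,T_*)$, let $(\chi_u,u,V)$ be a
varifold solution of \eqref{eq:NS} in the sense of Definition~\ref{def:weak},
and let $(\chi_v,v)$ be a strong solution with parameters $(r,L)$ in the sense
of Definition~\ref{def:strong}. Let $E$ be the relative entropy \eqref{eq:E}.
Then, for almost every $T\in(0,T_*)$,
\begin{equation}\label{eq:main}
E(T)+\int_0^T\!\!\int_\Rd
\big|\nabla u-\nabla v-(\chi_u-\chi_v)\,b\otimes\xi\big|^2\dd x\dd t
\le Ce^{CT}E(0).
\end{equation}
Here $\xi$ is the extended normal of the strong interface and $b$ is the jump
of the normal derivative of $v$, see \eqref{eq:xi}. The constant $C$ depends
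only on $d,\sigma,\rho^\pm,\mu^\pm,r$, and $L$.

If the initial data agree, then for almost every $t$ we have $u=v$ and
$\chi_u=\chi_v$ almost everywhere, and $V_t$ is the varifold induced by
$\chi_v(\cdot,t)$.
\end{theorem}

An oriented varifold is a finite nonnegative measure $V$ on
$\Rd\times\mathbb{S}^{d-1}$, with variables $(x,\nu)$. Its projection to $\Rd$
is denoted by $|V|$. The varifold induced by $\chi\in BV(\Rd;\{0,1\})$ is the
image of $|\nabla\chi|$ under $x\mapsto(x,\frac{\nabla\chi}{|\nabla\chi|}(x))$.
We abbreviate $\rho_u=\rho(\chi_u)$ and $\mu_u=\mu(\chi_u)$, and likewise for
$v$. We write $(\nabla v)_{ij}=\partial_jv_i$, and $\iint$ without further
specification means $\int_0^T\int_\Rd\dd x\dd t$.

\begin{definition}[Varifold solution, \cite{Abels,FH}]\label{def:weak}
Let $u(\cdot,0)\in L^2$ be solenoidal, let
$\chi_u(\cdot,0)\in BV(\Rd;\{0,1\})$, and let $V_0$ be the induced varifold. A
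varifold solution with these data consists of a solenoidal field
$u\in L^\infty_tL^2_x\cap L^2_tH^1_x$, a function
$\chi_u\in L^\infty_tBV(\Rd;\{0,1\})$, and a weakly-$*$ measurable family of
oriented varifolds $V_t$ of bounded mass, all bounds being local in
$[0,T_*)$. For almost every $T$ we require
\begin{align}
\Big[\int\rho_uu\cdot\eta\dd x\Big]_0^T
&=\iint\rho_uu\cdot(\partial_t\eta+\nabla\eta\,u)-2\mu_uDu:\nabla\eta
\label{eq:mom}\\
&\quad-\sigma\int_0^T\!\!\int(\Id-\nu\otimes\nu):\nabla\eta\dd V_t\dd t,
\nonumber\\
\Big[\int\chi_u\varphi\dd x\Big]_0^T
&=\iint\chi_u(\partial_t\varphi+u\cdot\nabla\varphi),\label{eq:transport}\\
\int\psi\cdot\nu\dd V_T&=-\int\chi_u(\cdot,T)\,\nabla\cdot\psi\dd x
\label{eq:compat}
\end{align}
for all smooth compactly supported $\eta,\varphi,\psi$ with
$\nabla\cdot\eta=0$, as well as
\begin{equation}\label{eq:energy}
\Big[\int\tfrac12\rho_u|u|^2\dd x+\sigma|V_t|(\Rd)\Big]_0^T
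+\iint2\mu_u|Du|^2\le0.
\end{equation}
\end{definition}

\begin{definition}[Strong solution]\label{def:strong}
Let $0<r<\min\{1,T_*\}$ and $L\ge1$. A pair $(\chi_v,v)$ is a strong solution
with parameters $(r,L)$ if the following conditions hold.
\begin{itemize}
\item[i)] The field $v$ is solenoidal, belongs to
$H^1(0,T;L^2)\cap L^\infty(0,T;H^1)$ for all $T<T_*$, and satisfies
$|v|+|\nabla v|\le L$.
\item[ii)] We have $\chi_v(\cdot,t)=\one_{\Omega_t}$, where the bounded open
sets $\Omega_t$ are transported by the flow of $v$. The boundaries $\Gamma_t$
are of class $C^2$ and satisfy the interior and exterior ball condition with
radius $4r$.
\item[iii)] Let $s(\cdot,t)$ be the signed distance to $\Gamma_t$, positive in
$\Omega_t$. The function
\[
\Lambda(t):=1+\|\partial_tv\|_{L^\infty(\Rd)}
+\|\nabla^2v\|_{L^\infty(\Rd\setminus\Gamma_t)}
+\|\nabla^3s\|_{L^\infty(\{|s(\cdot,t)|<3r\})}
\]
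satisfies $\int_I\Lambda^2\dd t\le L$ on all intervals $I\subset(0,T_*)$ of
length at most one.
\item[iv)] For almost every $t$ and all solenoidal $\eta\in H^1(\Rd;\Rd)$,
\begin{equation}\label{eq:strong}
\int\rho_v\dot v\cdot\eta+2\mu_vDv:\nabla\eta\dd x
=\sigma\int_{\Gamma_t}H\cdot\eta\dd S.
\end{equation}
Here $H=-\Delta s\,\nabla s$, and a dot denotes the derivative
$\partial_t+v\cdot\nabla$.
\end{itemize}
\end{definition}

Near $\Gamma_t$ we set $n:=\nabla s$ and $\Pi:=\Id-n\otimes n$, and we let
$Px:=x-sn$ be the nearest point projection. We put
$N_t:=\{|s(\cdot,t)|<r\}$. \emph{A function on $\Gamma_t$ is always identified
with its composition with $P$.} This applies in particular to the traces
$\nabla v^\pm$ of $\nabla v$ from $\{\pm s>0\}$.

Fix, depending only on $r$, an even function $\zeta\in C^\infty_c(-r,r)$ with
$\zeta(0)=1$ and $0\le\zeta(y)\le1-y^2/r^2$ on $(-r,r)$. Define
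\begin{equation}\label{eq:xi}
\vartheta:=\int_0^s\zeta(y)\dd y,\qquad
\xi:=\nabla\vartheta=\zeta(s)n,\qquad
b:=(\nabla v^+-\nabla v^-)n.
\end{equation}
Note that $|\vartheta|$ is comparable to $\min\{|s|,1\}$. With
\[
U:=u-v,\qquad\delta:=\chi_u-\chi_v,
\]
the relative entropy is
\begin{equation}\label{eq:E}
E(t):=\int\tfrac12\rho_u|U|^2\dd x+\sigma\int(1-\xi\cdot\nu)\dd V_t
+\int|\delta||\vartheta|\dd x.
\end{equation}

\begin{remark}[Comparison with \cite{FH}]
The strong solutions of \cite{FH} have $\nabla^3v$ and $\partial_t\nabla v$
bounded in each phase, and they satisfy Definition~\ref{def:strong} with
bounded $\Lambda$. We use neither of these derivatives, and we allow for
example $\Lambda(t)\sim t^{-\alpha}$ near $t=0$ with $\alpha<\frac12$. We also
do not assume that the energy of the varifold solution is monotone in time.

Up to the choice of cutoffs, the functional in \eqref{eq:FH} is \eqref{eq:E}
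with $U$ replaced by $U-w$. The squared $L^2$ norm of that field $w$ is
bounded in \cite{FH} by a multiple of the last two terms of \eqref{eq:E}. The
two functionals are thus comparable, and Theorem~\ref{thm:main} implies
\eqref{eq:FH}.
\end{remark}

\begin{remark}[Optimality]
The translate of a strong solution by $x_0\in\Rd$ is a varifold solution. For
this pair, $\{\delta\ne0\}$ is a layer of thickness
$|x_0\cdot n|+O(|x_0|^2)$, and for each fixed $t$ the quantity $E(t)$ is
comparable to $|x_0|^2$ as $x_0\to0$. Hence the power of $E(0)$ in
\eqref{eq:main} cannot be raised. Moreover,
\[
\iint|\delta\,b\otimes\xi|^2
=\int_0^T\!\!\int_{\Gamma_t}|x_0\cdot n||b|^2\dd S\dd t+O(|x_0|^2).
\]
Unless $b$ vanishes, this is of order $E(0)^{1/2}$ for a suitable direction of
$x_0$. So the term $\delta\,b\otimes\xi$ cannot be omitted from
\eqref{eq:main}.
\end{remark}

The proof starts from a relative entropy inequality that contains a free
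vector field $w$. To state it, define for a function $f$ on $\Rd$
\[
f^*(x):=\operatorname*{ess\,sup}_{|y|<r}|f(x+yn(x,t))|,\qquad x\in\Gamma_t,
\]
and set
\[
\Sigma:=2\mu_uDu-2\mu_vDv,\qquad
Q=Q(T):=E(0)+\int_0^T\Lambda^2E+\|U^*\|_{L^2(\Gamma_t)}^2\dd t.
\]
Let $\cX_T$ be the space of solenoidal fields in
$H^1(0,T;L^2)\cap L^\infty(0,T;H^1\cap W^{1,\infty})$. We write
$w_\varepsilon$ for a standard mollification of $w$ in space.

\begin{proposition}[Relative entropy inequality]\label{prop:REI}
In the situation of Theorem~\ref{thm:main} there is a null set of times such
that for every other $T$ and every $w\in\cX_T$,
\[
E(T)+\iint\Sigma:\nabla(U-w)
\le C(1+\|\nabla w\|_{L^\infty})Q+A_{dt}+A_{adv}+A_{surTen},
\]
where
\begin{align*}
A_{dt}&:=\Big[\int\rho_uU\cdot w\dd x\Big]_0^T-\iint\rho_uU\cdot\dot w,\\
A_{adv}&:=\iint\rho_uw\cdot\nabla v\,U+(\rho_u-\rho_v)\dot v\cdot w,\\
A_{surTen}&:=\sigma\iint\delta\tr(\nabla w\nabla\xi)
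+\sigma\limsup_{\varepsilon\to0}\int_0^T\!\!\int
|\nu-\xi|\,|(\nabla w_\varepsilon)^T\xi|\dd V_t\dd t.
\end{align*}
\end{proposition}

\subsection*{Notation}
The constants $c,C$, the constants implicit in $O(\cdot)$, and the meaning of
``small'' depend only on $d,\sigma,\rho^\pm,\mu^\pm,r,L$. They never depend on
$T$. We write $f_\pm=\max\{\pm f,0\}$, $\nabla_\Gamma$ for the tangential
derivative, and $\#$ for the push-forward of a measure. When a measure such as
$|\Pi\nu|V_t$ is pushed forward by a map defined on $N_t$, it is first
projected to $\Rd$ and restricted to $N_t$.

\section{Outline of the strategy}

\subsection{The difficulty caused by different viscosities}
For $w=0$, the viscous term in Proposition~\ref{prop:REI} contains
$2(\mu^+-\mu^-)\iint\delta\,Dv:\nabla U$. Young's inequality leaves the error
$\int|\delta|\dd x$, which can be of order $E^{1/2}$. As observed in
\cite{FH}, one should choose $w$ with $\nabla w\approx\delta\,b\otimes n$. If
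the strong interface is $\{y=0\}$ and the weak one is a graph $\{y=k(x)\}$,
the model is
\[
w=\big((y-k)_+-y_+\big)\,b.
\]
This field has to be made solenoidal. It has to be Lipschitz, because it is
tested against a varifold, and its time derivative has to be controlled.

In \cite{FH}, the height is mollified on a scale of order $E^{1/2}$, which
gives a Lipschitz bound if $d\le3$. The Helmholtz projection and the estimate
of the time derivative then each cost a logarithm. This leads to
\eqref{eq:FH}.

\subsection{The new compensation function}
We fix the final time $T$ and truncate the height in space and time
simultaneously. The relative entropy controls its spatial oscillation, and the
transport equation bounds its oscillation in time by $U^*$. The result is a
Lipschitz function $k$ that describes the weak interface exactly outside a set
of measure $CQ$ (Proposition~\ref{prop:lip}).

We then take for $w$ the divergence of an antisymmetric matrix field modeled on
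\[
\tfrac12\big((y-k)_+^2-y_+^2\big)(b\otimes n-n\otimes b).
\]
At distance $\ell$ from the interface, $k$ and $b$ are mollified on the
spatial scale $\ell$. The resulting field is solenoidal and uniformly
Lipschitz, and no singular integral occurs (Proposition~\ref{prop:w}).

All error terms are then bounded by $CQ$, and the contribution of $U^*$ to $Q$
is absorbed by interpolation. Since $w$ depends on $T$, we obtain an integral
inequality with a prefactor $C$ in front of $E(0)$. This is consistent with
the example in \cite[Section~3.4]{FH}, which speaks against a differential
inequality $E'\le CE$.

\section{Time evolution of geometric quantities and coercivity of the relative
entropy}

\subsection{Properties of the strong solution}
We recall some standard consequences of Definition~\ref{def:strong}\,i), ii).
The map $\Phi(x,y)=x+yn(x,t)$ is a $C^1$-diffeomorphism of
$\Gamma_t\times(-3r,3r)$ onto $\{|s|<3r\}$. There, $\nabla^2s$ and the
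derivatives of $\Phi$ and $\Phi^{-1}$ are bounded by $C$. In small balls,
$\Gamma_t$ is a graph with uniform $C^2$ bounds. The function $s$ is
$L$-Lipschitz in time, and on $\{|s|<3r\}$
\begin{equation}\label{eq:s}
\partial_ts=-(v\cdot n)\circ P,\qquad
\dot s=(v-v\circ P)\cdot n,\qquad|\dot s|\le L|s|.
\end{equation}
In particular, $n$ and $P$ are $C$-Lipschitz in $(x,t)$ on $\{|s|\le2r\}$.

Extend $\Lambda$ by zero to $[T_*,\infty)$ and then evenly to $\R$. Put
\[
\Lambda_1(t):=\sup_{0<\tau\le1}\frac1\tau\int_{t-\tau}^{t+\tau}\Lambda,
\qquad
\Lambda_2(t):=\sup_{0<\tau\le1}\frac1\tau\int_{t-\tau}^{t+\tau}\Lambda_1.
\]
Then $\Lambda\le\Lambda_1\le\Lambda_2$ almost everywhere, and
Lemma~\ref{lem:max} gives
\begin{equation}\label{eq:Lambda}
\int_t^{t+1}\Lambda_2^2\le C\qquad\text{for all }t.
\end{equation}

\begin{lemma}\label{lem:strong}
The following statements hold for $t,t'$ outside a null set.

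\noindent{\bf a)} With $J:=2\mu^+Dv^+-2\mu^-Dv^-$, we have
\[
\nabla v^+-\nabla v^-=b\otimes n,\qquad b\cdot n=0,\qquad\Pi Jn=0.
\]

\noindent{\bf b)} The fields $(\nabla v)^T\xi$, $\nabla\xi$, and
$\partial_t\xi$ are $C\Lambda(t)$-Lipschitz in $x$. With
$Y:=\dot\xi+(\nabla v)^T\xi$, we have
\[
|Y|\le C,\qquad|\Pi Y|\le C\Lambda|s|,\qquad
|\xi\cdot\dot\xi|\le Cs^2,\qquad|\dot\vartheta|\le C|\vartheta|.
\]

\noindent{\bf c)} The traces $\nabla v^\pm(\cdot,t)$ are
$C\Lambda(t)$-Lipschitz. For $x\in\Gamma_t$ and $x'\in\Gamma_{t'}$,
\[
|\nabla v^\pm(x,t)-\nabla v^\pm(x',t')|
\le C\big(|x-x'|+|t-t'|^{1/2}\big)\big(\Lambda_1(t)+\Lambda_1(t')\big).
\]
\end{lemma}

\begin{proof}
Nearby points of one phase can be joined within that phase by a path of
comparable length. As $\nabla v$ is bounded, it is therefore
$C\Lambda(t)$-Lipschitz in each phase, and so are its traces.

a) Since $v$ is continuous, its tangential derivatives do not jump. This is
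the first identity, and taking the trace gives the second. By de Rham's
theorem, \eqref{eq:strong} holds for all test fields once a pressure
$p\in L^2_{loc}$ is included. In each phase,
$\nabla p=\mu^\pm\Delta v-\rho^\pm\dot v$ is bounded. Integration by parts
yields $Jn=(p^+-p^-)n-\sigma H$, which is a normal vector.

b) By a), $(\nabla v)^Tn$ does not jump. Hence $v\cdot n$ has a bounded and
$C\Lambda$-Lipschitz gradient on $N_t$. The same is true of $n$ and $P$, and
by \eqref{eq:s} also of $\partial_ts$ and $\dot s$. This gives the Lipschitz
bounds. The field $Y=\nabla\dot\vartheta=\nabla(\zeta(s)\dot s)$ is bounded
and $C\Lambda$-Lipschitz. It is normal on $\Gamma_t$, where $\dot s$ vanishes,
so $|\Pi Y|\le C\Lambda|s|$. The last two bounds follow from \eqref{eq:s},
$\xi\cdot\dot\xi=\zeta(s)\zeta'(s)\dot s$, and $\zeta'(0)=0$.

c) We may assume that $\lambda:=|x-x'|+|t-t'|^{1/2}$ is small. The ball of
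radius $\lambda$ about $x\pm C\lambda n(x,t)$ lies in $\{\pm s>0\}$ at both
times. The means of $\nabla v(\cdot,t)$ and $\nabla v(\cdot,t')$ over this
ball differ from the two traces by at most $C\lambda\Lambda(t)$ and
$C\lambda\Lambda(t')$, respectively. By the divergence theorem, they differ
from each other by at most
$C\lambda^{-1}\|v(\cdot,t)-v(\cdot,t')\|_{L^\infty}\le C\lambda\Lambda_1(t)$.
\end{proof}

\subsection{Coercivity properties}
For every unit vector $\nu$ we have $|\nu-\xi|^2\le2(1-\xi\cdot\nu)$. In $N_t$
we also have $1-\zeta(s)\le1-\xi\cdot\nu$, and hence
$1-n\cdot\nu\le2(1-\xi\cdot\nu)$. Consequently,
\begin{equation}\label{eq:tilt}
|\Pi\nu|^2+(n\cdot\nu)_-+|n\cdot(\nu-\xi)|+s^2\le C(1-\xi\cdot\nu)
\qquad\text{in }N_t.
\end{equation}
On $\Gamma_t$ we introduce the measure and the function
\[
e_t:=P_\#\big((1-\xi\cdot\nu)V_t\big),\qquad
\bar h(x,t):=\int_{-r}^r|\delta|(x+yn,t)\dd y.
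\]
Clearly $e_t(\Gamma_t)\le CE(t)$.

\begin{lemma}\label{lem:coercive}
For $t=0$ and for almost every $t>0$, and for every measurable $f$,
\begin{gather}
P_\#|V_t|\le C\Hd+e_t\quad\text{on }\Gamma_t,\label{eq:mass}\\
\|\bar h\|_{L^2(\Gamma_t)}^2\le CE,\qquad
\int|\delta||f|\dd x\le CE^{1/2}
\big(\|f^*\|_{L^2(\Gamma_t)}+\|f\|_{L^2(\Rd\setminus N_t)}\big).
\label{eq:mixed}
\end{gather}
Furthermore, for almost every $t$ and all $\varepsilon\in(0,r]$,
\begin{equation}\label{eq:interp}
\|U^*\|_{L^2(\Gamma_t)}^2
\le C\varepsilon\int|\nabla U-\delta\,b\otimes\xi|^2\dd x
+\frac C\varepsilon E.
\end{equation}
In particular, $Q$ is finite.
\end{lemma}

\begin{proof}
Let $0\le\varphi\in C^1(\Gamma_t)$. Its extension satisfies
$\xi\cdot\nabla\varphi=0$, so \eqref{eq:compat} gives
\[
\int\varphi\,\xi\cdot\nu\dd V_t=-\int\chi_u\varphi\,\nabla\cdot\xi\dd x
\le C\int_{\Gamma_t}\varphi\dd S.
\]
Adding $\int\varphi\dd e_t$ proves \eqref{eq:mass}.

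The integral of $|y|$ over a subset of $\R$ of measure $\bar h$ is at least
$\bar h^2/4$. This yields the first bound in \eqref{eq:mixed}. The second
follows from the Cauchy--Schwarz inequality, because
$\int_{N_t}|\delta||f|\le C\int_{\Gamma_t}\bar hf^*$ and
$\int_{\Rd\setminus N_t}|\delta|\le CE$.

Put $R:=\nabla U-\delta\,b\otimes\xi$. On almost every normal segment, $U$ is
absolutely continuous and $|\partial_yU|\le|R|+C|\delta|$. Comparing $U$ with
its mean over an interval of length $\varepsilon$, we find
\[
U^*\le\varepsilon^{-1/2}\|U\|_{L^2(-r,r)}
+\varepsilon^{1/2}\|R\|_{L^2(-r,r)}+C\bar h.
\]
Squaring and integrating over $\Gamma_t$ gives \eqref{eq:interp}.
\end{proof}

\section{Stability of varifold solutions: The case of arbitrary viscosities}

Throughout this section $T\in(0,T_*)$ is fixed. To obtain constants that are
uniform for small $T$, we extend the geometry to negative times. For $t<0$ we
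let $\chi_u,\chi_v,V_t,s$, and $E$ keep their values at $t=0$, and we put
$u=v=0$. The transport equation \eqref{eq:transport} and the formulas
\eqref{eq:s} remain valid.

Let $X_{\tau,t}$ be the flow of $v$ from time $t$ to time $\tau$. It preserves
volume, maps $\Gamma_t$ onto $\Gamma_\tau$, and is $C$-Lipschitz for
$|\tau-t|\le1$. We equip
\[
\cS:=\{(x,t):-2\le t\le T,\ x\in\Gamma_t\}\subset\R^{d+1}
\]
with the measure $\mathrm{d}S\dd t$. For a measure or a nonnegative function
$m$ on $\Gamma_t$, and for a function $f$ on $\cS$, define
\[
M_tm(x):=\sup_{0<\lambda\le1}\frac{m(B_\lambda(x))}{\lambda^{d-1}},\qquad
\cM f(z):=\sup_{0<\lambda\le1}\frac1{\lambda^d}
\int_{\cS\cap B_\lambda(z)}|f|\dd S\dd t.
\]
Lemma~\ref{lem:max} applies to both operators. Let $x\in N_t$ and let
$\lambda$ be small. Normal segments meet a ball of radius $\lambda$ in length
at most $2\lambda$, and $P$ is Lipschitz in $(x,t)$. Hence the extension of
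$f$ satisfies
\begin{equation}\label{eq:avg}
\begin{aligned}
\int_{B_\lambda(x)}|f(\cdot,t)|&\le C\lambda^dM_t|f|(Px),\\
\int_{B_\lambda(x,t)\cap(\Rd\times[-2,T])}|f|&\le C\lambda^{d+1}\cM f(Px,t).
\end{aligned}
\end{equation}

\subsection{A Lipschitz approximation of the interface error in space and time}

\begin{proposition}\label{prop:lip}
There are a Lipschitz function $k\colon\cS\to[-\frac r2,\frac r2]$ and a Borel
function $g\colon\cS\to[0,C]$ such that
\begin{equation}\label{eq:hajlasz}
|k(z)|\le g(z),\qquad|k(z)-k(z')|\le|z-z'|\big(g(z)+g(z')\big)
\end{equation}
for all $z,z'\in\cS$. Moreover, with
$\delta_k:=\one_{N_t}(\one_{\{s>k\}}-\one_{\{s>0\}})$,
\begin{equation}\label{eq:approx}
\int_\cS g^2\dd S\dd t+\iint|\delta-\delta_k|\le CQ.
\end{equation}
\end{proposition}

\begin{proof}
Call a time $t$ regular if $t\le0$, or if \eqref{eq:transport},
\eqref{eq:compat}, and Lemma~\ref{lem:coercive} hold at $t$. Almost every time
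is regular.

{\bf Step 1: The height at a fixed time.}
Let $t$ be regular, and let $f:=\chi_u(\cdot,t)\circ\Phi$ on
$\Gamma_t\times(-r,r)$. Define
\[
h(x,t):=r-\int_{-r}^rf(x,y)\dd y,\qquad\text{so that }|h|\le\bar h.
\]
We have $\partial_y\Phi=n$, whereas the tangential derivatives of $\Phi$ are
orthogonal to $n$. Theorem~\ref{thm:BV}\,a) and \eqref{eq:compat} therefore
give
\begin{equation}\label{eq:Df}
|\nabla_\Gamma f|\le C\,\Phi^{-1}_\#(|\Pi\nu|V_t),\qquad
(\partial_yf)_-\le C\,\Phi^{-1}_\#((n\cdot\nu)_-V_t).
\end{equation}

Let $A_t$ be the set of $x\in\Gamma_t$ for which $f(x,\cdot)$ is not almost
everywhere equal to $\one_{\{y>h(x,t)\}}$. For almost every $x\in A_t$, the
$\{0,1\}$-valued $BV$ function $f(x,\cdot)$ has a downward jump. By
Theorem~\ref{thm:BV}\,b), \eqref{eq:Df}, and \eqref{eq:tilt},
\begin{equation}\label{eq:At}
\Hd(A_t)\le CE(t).
\end{equation}

For $\varepsilon\in(0,1]$, \eqref{eq:tilt} implies
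$|\Pi\nu|\le\varepsilon+C\varepsilon^{-1}(1-\xi\cdot\nu)$. Together with
\eqref{eq:Df} and \eqref{eq:mass}, this shows that
$h(\cdot,t)\in BV(\Gamma_t)$ and
\[
|\nabla_\Gamma h|\le C(\varepsilon\Hd+\varepsilon^{-1}e_t).
\]
Let $\alpha$ be the density of the absolutely continuous part of $e_t$. For
the singular parts we take $\varepsilon=1$. For the densities we minimize
pointwise over rational $\varepsilon$. The result is
\[
|\nabla_\Gamma h|\le C\sqrt\alpha\,\Hd+Ce_t.
\]
Thus $m_t:=|\nabla_\Gamma h|+\one_{A_t}\Hd$ is bounded by the sum of a
function of squared $L^2$ norm at most $CE(t)$ and a measure of mass at most
$CE(t)$. Lemma~\ref{lem:max} yields
\begin{equation}\label{eq:Mm}
\int_{\Gamma_t}\min\{1,M_tm_t\}^2\dd S\le CE(t).
\end{equation}

Call $z=(x,t)\in\cS$ admissible if $t$ is regular, $x$ is a Lebesgue point of
$h(\cdot,t)$, and $|h(z)|\le r/2$. For such $z$ and small $\lambda$,
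integration along normal segments and Theorem~\ref{thm:BV}\,c) give
\begin{equation}\label{eq:flat}
\begin{aligned}
&\int_{B_\lambda(x+h(z)n(z))}|\chi_u-\one_{\{s>h(z)\}}|(\cdot,t)\\
&\qquad\le C\int_{\Gamma_t\cap B_{C\lambda}(x)}
|h(\cdot,t)-h(z)|+\lambda\one_{A_t}\dd S
\le C\lambda^dM_tm_t(x).
\end{aligned}
\end{equation}

{\bf Step 2: Comparison of two points in space-time.}
Define $g_0:=|h|+M_tm_t+\cM U^*$ on $\cS$. By \eqref{eq:mixed},
\eqref{eq:Mm}, and Lemma~\ref{lem:max},
\begin{equation}\label{eq:g0}
\int_\cS\min\{1,g_0\}^2\dd S\dd t\le CQ.
\end{equation}
Let $z=(x,t)$ and $z'=(x',t')$ be admissible, and suppose that
$\lambda:=|z-z'|>0$ is small. We claim that
\begin{equation}\label{eq:twopoint}
\min\{\lambda,|h(z)-h(z')|\}\le C_1\lambda\big(g_0(z)+g_0(z')\big).
\end{equation}

Write $h_0=h(z)$, $h_1=h(z')$, $p=x+h_0n(z)$, and $p'=x'+h_0n(z')$. Both
points have height $h_0$, so $|p-p'|\le C\lambda$. Choose a
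$\lambda^{-1}$-Lipschitz function $\psi$ with
$\one_{B_\lambda(p')}\le\psi\le\one_{B_{2\lambda}(p')}$, and put
$\varphi_\tau:=\psi\circ X_{t',\tau}$. Then $\dot\varphi=0$. For $\tau$
between $t$ and $t'$, the function $\varphi_\tau$ is supported in
$B_{C\lambda}(p)\subset N_\tau$ and satisfies
$|\nabla\varphi_\tau|\le C/\lambda$. We test \eqref{eq:transport} with this
Lipschitz function. Since $|U|\le U^*$, \eqref{eq:avg} gives
\begin{equation}\label{eq:c1}
\Big|\int\chi_u(\cdot,t')\varphi_{t'}-\int\chi_u(\cdot,t)\varphi_t\Big|
\le\frac C\lambda\Big|\int_t^{t'}\!\!\int_{B_{C\lambda}(p)}|U|\Big|
\le C\lambda^d\cM U^*(z).
\end{equation}

Next, we have
\begin{equation}\label{eq:c2}
\begin{aligned}
\int|\chi_u-\one_{\{s>h_0\}}|(\cdot,t)\,\varphi_t
&\le C\lambda^dM_tm_t(x),\\
\int|\chi_u-\one_{\{s>h_1\}}|(\cdot,t')\,\varphi_{t'}
&\le C\lambda^dM_{t'}m_{t'}(x').
\end{aligned}
\end{equation}
The first line is \eqref{eq:flat}. The second follows by the same argument,
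which uses only that the ball lies in $N_{t'}$ and that its center projects
to $x'$.

By \eqref{eq:s}, the flow from $t$ to $t'$ multiplies $s$ by a factor between
$e^{-L\lambda}$ and $e^{L\lambda}$. A trajectory can therefore cross the level
$h_0$ only if it starts in $\{|s-h_0|\le C\lambda|h_0|\}$. As the flow
preserves volume,
\begin{equation}\label{eq:c3}
\Big|\int\one_{\{s(\cdot,t')>h_0\}}\varphi_{t'}
-\int\one_{\{s(\cdot,t)>h_0\}}\varphi_t\Big|\le C\lambda^d|h_0|.
\end{equation}
Combining \eqref{eq:c1}--\eqref{eq:c3}, we arrive at
\[
\Big|\int\big(\one_{\{s(\cdot,t')>h_0\}}-\one_{\{s(\cdot,t')>h_1\}}\big)
\psi\Big|\le C\lambda^d\big(g_0(z)+g_0(z')\big).
\]
The integrand has one sign, $\psi=1$ on $B_\lambda(p')$, and $s(p',t')=h_0$.
The left-hand side is thus at least
$c\lambda^{d-1}\min\{\lambda,|h_0-h_1|\}$. This proves \eqref{eq:twopoint}.

{\bf Step 3: Extension from the good set.}
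Put $\kappa:=\min\{\frac r2,\frac1{4C_1}\}$. Let $\cS_0$ be the set of
admissible points $(x,t)$ with $x\notin A_t$ and $g_0(x,t)\le\kappa$. After
removing a null set, we may assume that $\cS_0$ and $g_0|_{\cS_0}$ are Borel.
By \eqref{eq:At} and \eqref{eq:g0}, the measure of $\cS\setminus\cS_0$ is at
most $CQ$.

For $z,z'\in\cS_0$, the right-hand side of \eqref{eq:twopoint} is less than
$\lambda$. Hence, with some $C_2\ge1$,
\[
|h(z)-h(z')|\le C_2|z-z'|\big(g_0(z)+g_0(z')\big)
\qquad\text{for all }z,z'\in\cS_0.
\]
For distant points this follows simply from $|h|\le g_0$. So $h|_{\cS_0}$ is
$2C_2\kappa$-Lipschitz and bounded by $\kappa$. By McShane's theorem it has an
extension $k$ to $\cS$ with the same bounds; if $\cS_0$ is empty, take $k=0$.

Set $g:=2C_2g_0$ on $\cS_0$ and $g:=2C_2\kappa$ elsewhere. Then
\eqref{eq:hajlasz} holds, and $\int_\cS g^2\le CQ$. Finally, $\delta=\delta_k$
almost everywhere on the normal segments over $\cS_0$. The other segments
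contribute at most $CQ$ to \eqref{eq:approx}, and so does the complement of
$N_t$.
\end{proof}

\subsection{Construction of a local solenoidal compensation function}

\begin{proposition}\label{prop:w}
There are a field $w\in\cX_T$ with $w(\cdot,t)$ supported in $N_t$, a field
$q$ with $q\cdot n=0$, and a function $G\ge0$ on $\cS\cap\{t\ge0\}$ with the
following properties. For almost every $t\in(0,T)$, almost everywhere in
$N_t$,
\begin{gather}
|\nabla w|\le C,\qquad
|w|+|\nabla w-q\otimes n|+|s|^{3/4}|\dot w|\le CG,\label{eq:w1}\\
\Lambda|k|+|\nabla_\Gamma k|\le CG.\label{eq:w2}
\end{gather}
Moreover,
\begin{equation}\label{eq:w3}
\sup_{0\le t\le T}\|w(\cdot,t)\|_{L^2}^2
+\int_0^T\|G\|_{L^2(\Gamma_t)}^2\dd t
+\iint|\nabla w-\delta\,b\otimes\xi|^2\le CQ.
\end{equation}
\end{proposition}

\begin{proof}
We work with functions of $(x,t,\ell)$, where $x\in N_t$ and $\ell\in(0,r)$ is
an independent variable. The symbol $\partial$ stands for any of
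$\partial_{x_1},\dots,\partial_{x_d},\partial_\ell$. The symbol $\bar\partial$
stands for any of these or $\partial_t$. Fix a nonnegative
$\phi\in C_c^\infty(\Rd\times(0,\infty))$ of integral one, supported in a
small ball about the origin. The convolutions below then involve only earlier
times and points with $|s|<2r$.

{\bf Step 1: Regularization of the height.}
For $-1\le t\le T$ define
\[
K(x,t,\ell):=\int k_+(x-\ell\hat x,t-\ell\hat t)\,\phi(\hat x,\hat t)
\dd\hat x\dd\hat t\in[0,\tfrac r2],
\]
and let $\gamma:=g+\cM g\le C$. The function $k_+$ also satisfies
\eqref{eq:hajlasz}. Every derivative of the rescaled kernel has integral zero,
so we may subtract $k_+(x,t)$ under the integral when differentiating.
Together with \eqref{eq:avg}, this gives at every point
\begin{equation}\label{eq:K1}
K+\ell^{-1}|K-k_+|+|\bar\partial K|+\ell|\bar\partial^2K|\le C\gamma.
\end{equation}

We also need a majorant whose $L^2$ norm is controlled at each single time.
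For $0\le t\le T$ and $x\in\Gamma_t$ put
\[
\gamma^\sharp(x,t):=\int_{t-1}^t\gamma(X_{\tau,t}(x),\tau)\dd\tau.
\]
Fix $\ell$, and let $f$ be $K$ or $\ell\bar\partial K$. By \eqref{eq:K1},
$|f|+|\nabla_{x,t}f|\le C\gamma$. For $|y|<r$ consider the $C$-Lipschitz curve
\[
\tau\mapsto\big(X_{\tau,t}(x)+yn(X_{\tau,t}(x),\tau),\,\tau\big),
\qquad t-1\le\tau\le t.
\]
The value of $|f|$ at its end point is at most the integral of
$|f|+|\frac{\mathrm d}{\mathrm d\tau}f|$ along it. Therefore
\begin{equation}\label{eq:K2}
K+\ell|\bar\partial K|\le C\gamma^\sharp.
\end{equation}

We define $G:=\gamma+\Lambda_2\gamma^\sharp$. Since the flow is bi-Lipschitz,
\begin{equation}\label{eq:sharp}
\|\gamma^\sharp\|_{L^2(\Gamma_t)}^2
\le C\int_{t-1}^t\|\gamma\|_{L^2(\Gamma_\tau)}^2\dd\tau\le CQ,
\end{equation}
where we used \eqref{eq:approx} and Lemma~\ref{lem:max}. The first inequality
in \eqref{eq:sharp}, Fubini's theorem, and \eqref{eq:Lambda} give the bound
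for $G$ in \eqref{eq:w3}. Letting $\ell\to0$ in \eqref{eq:K1} and
\eqref{eq:K2}, and arguing likewise for $k_-$, we obtain \eqref{eq:w2}.

{\bf Step 2: Regularization of the jump.}
The matrix $W:=b\otimes n-n\otimes b$ is antisymmetric, and $Wn=b$ by
Lemma~\ref{lem:strong}\,a). For $0\le t\le T$ let
\[
\cW(x,t,\ell):=\int W\big(x-\ell\hat x,\,|t-\ell^{3/2}\hat t|\big)\,
\phi(\hat x,\hat t)\dd\hat x\dd\hat t.
\]
This is well defined because $r<T_*$. The bounds $|W|\le C$ and
$|\nabla W|\le C\Lambda$ give
\begin{equation}\label{eq:W1}
|\cW|+\ell|\partial\cW|+\ell^2|\partial^2\cW|\le C,\qquad
|\nabla_x\cW|+\ell|\partial\nabla_x\cW|\le C\Lambda_2.
\end{equation}
By Lemma~\ref{lem:strong}\,c), for almost every $t$ the mean of $|W-W(x,t)|$
over the region of integration is at most $C\Lambda_2(t)\ell^{3/4}$. Hence
\begin{equation}\label{eq:W2}
|\cW-W|+\ell^{\,j+3i/2}\,|\partial^j\partial_t^i\cW|\le C\Lambda_2\ell^{3/4}
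\qquad\text{for }1\le i+j\le2.
\end{equation}
The time scale $\ell^{3/2}$ is chosen so that the bound for $\partial_\ell\cW$
is square integrable in $\ell$ and the bound for $\partial_t\cW$ is
integrable.

{\bf Step 3: The potential.}
Let $\omega$ be a smooth cutoff that equals one on $[0,\frac r2]$ and vanishes
on $[\frac{3r}4,\infty)$. Define
\[
a_0:=\tfrac12\big((\ell-K)_+^2-\ell^2\big),\qquad
a:=\omega(\ell)a_0,\qquad\cF:=a\,\cW.
\]
With $\theta:=\min\{\ell,K\}$, we have $|a_0|\le\ell\theta$ and
\[
\bar\partial a_0=-\theta\,\bar\partial\ell-(\ell-\theta)\,\bar\partial K.
\]
The only nonsmooth ingredient here is $\theta$. We differentiate it by the
rule
$\bar\partial\theta=\one_{\{\ell<K\}}\bar\partial\ell
+\one_{\{\ell\ge K\}}\bar\partial K$.
After the substitution $\ell=s(x,t)$ below, $\theta$ is the minimum of two
locally Lipschitz functions, so this rule gives its correct derivative almost
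everywhere.

From \eqref{eq:K1}, \eqref{eq:K2}, and $\gamma\le C$ we obtain
\begin{gather*}
|a|+\ell|\bar\partial a|\le C\ell\min\{\ell,\gamma^\sharp\},\qquad
|\nabla_xa|+|\partial_ta|\le C\ell\gamma,\\
|\partial\nabla_xa|+|\partial\partial_ta|
+|\partial_\ell^2a+\one_{\{\ell<K\}}|\le C\gamma.
\end{gather*}
We combine these bounds with \eqref{eq:W1} and \eqref{eq:W2} by the product
rule. First,
\begin{equation}\label{eq:F0}
|\cF|\le C\ell^2,\qquad|\partial\cF|\le C\min\{\ell,\gamma^\sharp\},\qquad
|\partial^2\cF|\le C.
\end{equation}
Second,
\begin{align}
|\partial\nabla_x\cF|
&\le|\partial\nabla_xa||\cW|+|\nabla_xa||\partial\cW|
+|\partial a||\nabla_x\cW|+|a||\partial\nabla_x\cW|\le CG,\label{eq:F1}\\
|\partial\partial_t\cF|
&\le|\partial\partial_ta||\cW|+|\partial_ta||\partial\cW|
+|\partial a||\partial_t\cW|+|a||\partial\partial_t\cW|\label{eq:F2}\\
&\le C\gamma+C\Lambda_2\min\{\ell,\gamma^\sharp\}\ell^{-3/4}
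\le C\min\{\Lambda_2,G\ell^{-3/4}\}.\nonumber
\end{align}
Third, using $\one_{\{\ell<K\}}\ell\le K\le C\gamma^\sharp$,
\begin{equation}\label{eq:F3}
\begin{aligned}
|\partial_\ell^2\cF+\one_{\{\ell<K\}}W|
&\le C\gamma+\one_{\{\ell<K\}}|\cW-W|
+2|\partial_\ell a||\partial_\ell\cW|+|a||\partial_\ell^2\cW|\\
&\le CG\ell^{-1/4}.
\end{aligned}
\end{equation}
In particular, $\ell|\partial_\ell^2\cF|\le CG$.

{\bf Step 4: The field in the positive phase.}
Let $F^+(x,t):=\cF(x,t,s(x,t))$ where $0<s<r$, and $F^+:=0$ elsewhere. Define
$w^+_i:=\sum_j\partial_{x_j}F^+_{ij}$. Where $0<s<r$, this means
\begin{equation}\label{eq:wplus}
w^+=\big(\nabla_x\cdot\cF+\partial_\ell\cF\,n\big)\big|_{\ell=s}.
\end{equation}
By \eqref{eq:F0} and \eqref{eq:F2}, we have there
\[
|F^+|\le Cs^2,\qquad|w^+|\le C\min\{s,\gamma^\sharp\},\qquad
|\nabla w^+|\le C,\qquad|\partial_tw^+|\le C\Lambda_2.
\]
As $F^+$ and $w^+$ vanish on $\{s=0\}$, their weak derivatives have no
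singular part on this set. Since $F^+$ is antisymmetric, $\nabla\cdot w^+=0$.
Thus $w^+\in\cX_T$, and \eqref{eq:sharp} gives
$\|w^+(\cdot,t)\|_{L^2}^2\le CQ$ for every $t\in[0,T]$.

Put $q^+:=(\partial_\ell^2\cF)|_{\ell=s}\,n$ where $0<s<r$, and $q^+:=0$
elsewhere. Antisymmetry also gives $q^+\cdot n=0$. Differentiating
\eqref{eq:wplus}, and using $|\nabla n|+|\dot n|\le C$ and $|\dot s|\le Ls$,
we get
\begin{align*}
|\nabla w^+-q^+\otimes n|
&\le C\big(|\partial\nabla_x\cF|+|\partial_\ell\cF|\big)\le CG,\\
|\dot w^+|&\le C\big(|\partial\partial_t\cF|+|\partial\nabla_x\cF|
+s|\partial_\ell^2\cF|+|\partial_\ell\cF|\big)\le CGs^{-3/4}.
\end{align*}
Moreover, \eqref{eq:F3} and $Wn=b$ imply
\begin{equation}\label{eq:gradw}
\big|\nabla w^++\one_{\{s<K(x,t,s)\}}\,b\otimes n\big|\le CGs^{-1/4}
\qquad\text{where }0<s<r.
\end{equation}

We now replace $K$ by $k_+$ in \eqref{eq:gradw}. Fix a normal segment; on it,
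$k_+$ and $\gamma$ are constant. At a point where $\one_{\{s<K(x,t,s)\}}$ and
$\one_{\{s<k_+\}}$ differ, \eqref{eq:K1} gives
\[
|s-k_+|\le|K-k_+|\le C_3\gamma s.
\]
If $C_3\gamma\le\frac12$, this forces $s\le2k_+\le2\gamma$, and hence
$|s-k_+|\le2C_3\gamma^2$. If $C_3\gamma>\frac12$, the whole segment has length
$r\le C\gamma^2$. In both cases the indicator functions differ on a set of
length at most $C\gamma^2$. As $s^{-1/2}$ is integrable, we conclude that
\begin{equation}\label{eq:gradw2}
\iint\big|\nabla w^++\one_{\{0<s<k_+\}}\,b\otimes n\big|^2\le CQ.
\end{equation}

{\bf Step 5: Conclusion.}
Repeat the construction with $k_-$ in place of $k_+$, with the same $\cW$, and
with the substitution $\ell=-s$ on $\{-r<s<0\}$. This produces $w^-$ and $q^-$
with the same bounds. The sign of the substitution enters twice in the term
with $\partial_\ell^2\cF$, so \eqref{eq:gradw2} holds for $w^-$ with the set
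$\{-k_-<s<0\}$.

Set $w:=w^+-w^-$ and $q:=q^+-q^-$. Since
$\delta_k=\one_{\{-k_-<s<0\}}-\one_{\{0<s<k_+\}}$ almost everywhere, we have
$\iint|\nabla w-\delta_kb\otimes n|^2\le CQ$. Finally,
\[
|\delta_kb\otimes n-\delta\,b\otimes\xi|^2
\le C|\delta-\delta_k|+C|\delta||\vartheta|,
\]
and \eqref{eq:approx} completes the proof of \eqref{eq:w3}.
\end{proof}

From now on, $w$ denotes the field of Proposition~\ref{prop:w}.

\subsection{Estimate for the viscosity terms}

\begin{lemma}\label{lem:visc}
With $Z:=U-w$, we have $\iint\Sigma:\nabla Z\ge c\iint|\nabla Z|^2-CQ$.
\end{lemma}

\begin{proof}
We decompose
\[
\Sigma=2\mu_uDZ+2\mu_u(\nabla w-\delta\,b\otimes\xi)^{\rm sym}
+\delta\big(2\mu_u(b\otimes\xi)^{\rm sym}+2(\mu^+-\mu^-)Dv\big).
\]
The last bracket is bounded, and we evaluate it in $N_t$ by
Lemma~\ref{lem:strong}\,a). Where $\delta=1$, we have $\mu_u=\mu^+$ and $s<0$.
Up to $O(\Lambda|s|)$, the bracket then equals
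\[
2\mu^+(Dv^+-Dv^-)+2(\mu^+-\mu^-)Dv^-=J.
\]
Where $\delta=-1$, we have $\mu_u=\mu^-$ and $s>0$. Up to $O(\Lambda|s|)$, the
bracket equals
\[
2\mu^-(Dv^+-Dv^-)+2(\mu^+-\mu^-)Dv^+=J.
\]
In view of \eqref{eq:approx} and \eqref{eq:w3}, it follows that
\begin{equation}\label{eq:Sigma}
\Sigma=2\mu_uDZ+\delta_kJ+R,\qquad\iint|R|^2\le CQ.
\end{equation}

Let $J_0:=J-(n\cdot Jn)\Id$. By Lemma~\ref{lem:strong}, this matrix field is
bounded and $C\Lambda$-Lipschitz, and $J_0n=0$ throughout $N_t$. Since $Z$ is
solenoidal, $J:\nabla Z=J_0:\nabla Z$. We integrate by parts in
$\int\delta_kJ_0:\nabla Z\dd x$. The boundary term on $\Gamma_t$ vanishes. The
normal of the Lipschitz graph $\{s=k\}$ is parallel to $n-\nabla k$, and
$|J_0(n-\nabla k)|\le C|\nabla_\Gamma k|$. Using \eqref{eq:w1} and
\eqref{eq:w2}, we thus obtain
\[
\Big|\int\delta_kJ:\nabla Z\dd x\Big|
\le C\int_{\Gamma_t}(\Lambda|k|+|\nabla_\Gamma k|)Z^*\dd S
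\le C\int_{\Gamma_t}G\,(U^*+G)\dd S.
\]
The time integral of the right-hand side is at most $CQ$. For solenoidal $Z$
we have $2\int|DZ|^2=\int|\nabla Z|^2$. The claim now follows from
\eqref{eq:Sigma} and Young's inequality.
\end{proof}

\subsection{Estimate for the surface tension terms}

\begin{lemma}\label{lem:surf}
We have $A_{surTen}\le CQ$.
\end{lemma}

\begin{proof}
Recall that $\nabla\xi=\zeta'(s)\,n\otimes n+\zeta(s)\nabla^2s$ and
$\nabla^2s\,n=0$. Since $q\cdot n=0$, both $\tr((q\otimes n)\nabla\xi)$ and
$(q\otimes n)^T\xi$ vanish. So \eqref{eq:w1} gives
\[
|\tr(\nabla w\nabla\xi)|+|(\nabla w)^T\xi|\le C\min\{1,G\}\one_{N_t}
\qquad\text{almost everywhere}.
\]
By \eqref{eq:mixed} and \eqref{eq:w3}, the first term of $A_{surTen}$ is at
most $CQ$.

For the second term put $\tilde G:=M_t\min\{1,G\}\le C$. Since $\xi$ is
Lipschitz and $\nabla w$ is bounded, \eqref{eq:avg} shows that for small
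$\varepsilon$ and almost every $t$,
\[
|(\nabla w_\varepsilon)^T\xi|\le C(\varepsilon+\tilde G)\one_{N_t}
\qquad\text{at every point of }\Rd.
\]
This bound may be integrated against $V_t$. By \eqref{eq:mass} and
Lemma~\ref{lem:max},
\[
\int_{N_t}\tilde G^2\dd|V_t|
\le C\int_{\Gamma_t}\tilde G^2\dd S+Ce_t(\Gamma_t)
\le C\|G\|_{L^2(\Gamma_t)}^2+CE(t).
\]
We also have $\int|\nu-\xi|^2\dd V_t\le CE(t)$, and the mass of $V_t$ is
bounded. Young's inequality and the limit $\varepsilon\to0$ finish the proof.
\end{proof}

\subsection{Estimate for the time derivative and advection terms}

\begin{lemma}\label{lem:dt}
We have $A_{dt}+A_{adv}\le\frac12E(T)+CQ$.
\end{lemma}

\begin{proof}
By \eqref{eq:w3}, the terms at the times $0$ and $T$ are bounded by
\[
CQ^{1/2}\big(E(T)^{1/2}+E(0)^{1/2}\big)\le\tfrac12E(T)+CQ.
\]
Since $|y|^{-3/4}$ is integrable on $(-r,r)$, \eqref{eq:w1} gives
\[
\iint|U||\dot w|\le C\int_0^T\!\!\int_{\Gamma_t}U^*G\dd S\dd t\le CQ.
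\]
Finally, $|\dot v|\le C\Lambda$ and $|w|\le CG\one_{N_t}$. Hence
\eqref{eq:mixed} yields
\[
A_{adv}\le C\int_0^T\Lambda E^{1/2}\|G\|_{L^2(\Gamma_t)}\dd t\le CQ.\qedhere
\]
\end{proof}

\subsection{The stability estimate and weak-strong uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cD(T):=\iint|\nabla U-\delta\,b\otimes\xi|^2$, which is finite. Take $T$
outside the null set of Proposition~\ref{prop:REI}, and apply that proposition
with the field $w$ constructed for this $T$. Since $|\nabla w|\le C$,
Lemmas~\ref{lem:visc}--\ref{lem:dt} give
\[
E(T)+\iint|\nabla(U-w)|^2\le CQ(T).
\]
By \eqref{eq:w3}, this implies $E(T)+\cD(T)\le CQ(T)$, an inequality in which
$w$ no longer appears. We insert \eqref{eq:interp} into the definition of $Q$
and choose $\varepsilon$ small enough to absorb $C\varepsilon\cD(T)$. This
gives
\[
E(T)+\cD(T)\le CE(0)+C\int_0^T\Lambda^2E\dd t
\qquad\text{for almost every }T.
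\]
The function $E$ is locally essentially bounded, and
$\int_0^T\Lambda^2\le L(T+1)$. Gronwall's lemma therefore proves
\eqref{eq:main}.

If the initial data agree, then $E(0)=0$, and so $E(t)=0$ for almost every
$t$. For such $t$ we have $U=0$ and $\delta=0$ almost everywhere. Moreover,
$V_t$ is concentrated on
$\{\xi\cdot\nu=1\}=\{(x,n(x,t)):x\in\Gamma_t\}$, and \eqref{eq:compat} then
gives $|V_t|=|\nabla\chi_v(\cdot,t)|$.
\end{proof}

\section{Derivation of the relative entropy inequality}

The computation follows \cite{FH}; see also \cite{HM}. We carry it out because
our assumptions are weaker and because $w$ enters only as a test function.

\begin{proof}[Proof of Proposition~\ref{prop:REI}]
Fix a time $T$ at which \eqref{eq:mom}--\eqref{eq:energy} hold.

{\bf Step 1: Admissible test functions.}
By density, \eqref{eq:transport} holds for all
$\varphi\in W^{1,1}(0,T;L^1)\cap L^1(0,T;H^1)$. As $u$ is solenoidal, it also
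holds for these $\varphi$ with $\rho_u$ in place of $\chi_u$. Since $\chi_u$
and $\chi_uu$ are integrable, constants are admissible in
\eqref{eq:transport} as well. The same statements hold for $(\chi_v,v)$.

Let $\eta\in\cX_T$. It can be approximated in $H^1(0,T;L^2)$ by smooth
compactly supported solenoidal fields. For fixed $\varepsilon$, their
mollifications converge to $\eta_\varepsilon$ in $H^1(0,T;H^j)$ for every $j$.
Hence \eqref{eq:mom} holds for $\eta_\varepsilon$. As $\varepsilon\to0$, all
volume integrals converge. Thus the limit
\[
\cT[\eta]:=\lim_{\varepsilon\to0}\int_0^T\!\!\int
\nu\cdot\nabla\eta_\varepsilon\,\nu\dd V_t\dd t
\]
exists, and
\begin{equation}\label{eq:mom2}
\Big[\int\rho_uu\cdot\eta\dd x\Big]_0^T
=\iint\big(\rho_uu\cdot(\dot\eta+\nabla\eta\,U)-2\mu_uDu:\nabla\eta\big)
+\sigma\cT[\eta].
\end{equation}

For any matrix $A$,
\[
\nu\cdot A\nu=(\nu-\xi)\cdot A(\nu-\xi)+\nu\cdot A\xi+(\nu-\xi)\cdot A^T\xi.
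\]
We take $A=\nabla\eta_\varepsilon$ and apply \eqref{eq:compat} to the middle
term, noting that
$\nabla\cdot(\nabla\eta_\varepsilon\,\xi)=\tr(\nabla\eta_\varepsilon\nabla\xi)$.
This gives
\begin{equation}\label{eq:T}
\begin{aligned}
\int\nu\cdot\nabla\eta_\varepsilon\,\nu\dd V_t
&=-\int\chi_u\tr(\nabla\eta_\varepsilon\nabla\xi)\dd x
+\int(\nu-\xi)\cdot(\nabla\eta_\varepsilon)^T\xi\dd V_t\\
&\quad+O\big(\|\nabla\eta\|_{L^\infty}E(t)\big).
\end{aligned}
\end{equation}

On $\Gamma_t$ we have $H=-(\nabla\cdot\xi)n$. For solenoidal $\eta\in H^1$,
the divergence theorem in $\Omega_t$ therefore gives the first equality in
\begin{equation}\label{eq:H}
\int_{\Gamma_t}H\cdot\eta\dd S
=\int\chi_v\,\eta\cdot\nabla(\nabla\cdot\xi)\dd x
=-\int\chi_v\tr(\nabla\eta\nabla\xi)\dd x.
\end{equation}
For smooth $\eta$, the left-hand side also equals
$\int_{\Gamma_t}n\cdot\nabla\eta\,\xi\dd S$ by the divergence theorem on
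$\Gamma_t$. This yields the second equality, which extends by density.

{\bf Step 2: The inequality for $w=0$.}
We add \eqref{eq:energy} and the transport equation for $\rho_u$ tested with
$\frac12|v|^2$. We subtract \eqref{eq:mom2} with $\eta=v$, and
\eqref{eq:strong} with $\eta=U$. By \eqref{eq:H}, the result is
\begin{equation}\label{eq:kin}
\begin{aligned}
&\Big[\int\tfrac12\rho_u|U|^2\dd x+\sigma|V_t|(\Rd)\Big]_0^T
+\iint\Sigma:\nabla U\\
&\quad\le-\iint\big(\rho_uU\cdot\nabla v\,U+(\rho_u-\rho_v)\dot v\cdot U
+\sigma\chi_vU\cdot\nabla(\nabla\cdot\xi)\big)-\sigma\cT[v].
\end{aligned}
\end{equation}
By Lemma~\ref{lem:strong}\,b), $(\nabla v_\varepsilon)^T\xi$ converges to
$(\nabla v)^T\xi$ uniformly in $x$ for almost every $t$. So \eqref{eq:T}
implies
\begin{equation}\label{eq:Tv}
-\cT[v]\le\iint\chi_u\tr(\nabla v\nabla\xi)
-\int_0^T\!\!\int(\nu-\xi)\cdot(\nabla v)^T\xi\dd V_t\dd t+CQ.
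\end{equation}

Next we test \eqref{eq:transport} with $\nabla\cdot\xi$, which is admissible
by Lemma~\ref{lem:strong}\,b). Using \eqref{eq:compat} and
\[
(\partial_t+v\cdot\nabla)(\nabla\cdot\xi)
=\nabla\cdot\dot\xi-\tr(\nabla v\nabla\xi),
\]
we obtain
\begin{equation}\label{eq:xiV}
\begin{aligned}
-\Big[\int\xi\cdot\nu\dd V_t\Big]_0^T
&=\iint\chi_u\big(U\cdot\nabla(\nabla\cdot\xi)-\tr(\nabla v\nabla\xi)\big)\\
&\quad-\int_0^T\!\!\int\dot\xi\cdot\nu\dd V_t\dd t.
\end{aligned}
\end{equation}

Finally, $|\delta||\vartheta|=-\delta\vartheta$. Also
$\int\chi_vU\cdot\nabla\vartheta\dd x=0$, because $\vartheta$ vanishes on
$\Gamma_t$. Testing both transport equations with $\vartheta$ thus gives
\begin{equation}\label{eq:vol}
\Big[\int|\delta||\vartheta|\dd x\Big]_0^T
=-\iint\delta\,(\dot\vartheta+U\cdot\xi).
\end{equation}

We add \eqref{eq:kin}, $\sigma$ times \eqref{eq:xiV}, and \eqref{eq:vol}, and
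we insert \eqref{eq:Tv}. The terms with $\tr(\nabla v\nabla\xi)$ cancel. The
two terms with $\nabla(\nabla\cdot\xi)$ combine to
$\sigma\iint\delta\,U\cdot\nabla(\nabla\cdot\xi)$. With $Y$ from
Lemma~\ref{lem:strong}\,b), we are left with
\[
E(T)+\iint\Sigma:\nabla U\le CQ+C\iint\Lambda|\delta||U|
-\sigma\int_0^T\!\!\int(\nu-\xi)\cdot Y+\xi\cdot\dot\xi\dd V_t\dd t.
\]
The second term on the right is at most $CQ$ by \eqref{eq:mixed}. The last
integrand vanishes outside $N_t$. In $N_t$, Lemma~\ref{lem:strong}\,b) and
\eqref{eq:tilt} bound its modulus by
\[
C\Lambda|s||\Pi\nu|+C|n\cdot(\nu-\xi)|+Cs^2\le C\Lambda(1-\xi\cdot\nu).
\]
Hence
\begin{equation}\label{eq:w0}
E(T)+\iint\Sigma:\nabla U\le CQ.
\end{equation}

{\bf Step 3: The contribution of $w$.}
Take $\eta=w$ in \eqref{eq:mom2}. Subtract the transport equation for $\rho_u$
tested with $v\cdot w$, and use \eqref{eq:strong} with $\eta=w$. This yields
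\[
-\iint\Sigma:\nabla w=A_{dt}+A_{adv}-\iint\rho_uU\cdot\nabla w\,U
-\sigma\cT[w]+\sigma\int_0^T\!\!\int_{\Gamma_t}H\cdot w\dd S\dd t.
\]
The third term on the right is at most $C\|\nabla w\|_{L^\infty}Q$. By
\eqref{eq:T} and \eqref{eq:H}, the last two terms together are at most
$A_{surTen}+C\|\nabla w\|_{L^\infty}Q$. Adding \eqref{eq:w0} completes the
proof.
\end{proof}

\section{Appendix}

We state the classical tools in the form in which they were used.

\begin{lemma}[Maximal inequalities]\label{lem:max}
Let $\mathfrak m$ be a Radon measure on $\R^N$ with
$\mathfrak m(B_\lambda(x))\le C_0\lambda^j$ for all $x$ and all $\lambda\le5$.
For a nonnegative measure $m$ put
$Mm(x):=\sup_{0<\lambda\le1}\lambda^{-j}m(B_\lambda(x))$, and for a function
$f$ put $Mf:=M(|f|\mathfrak m)$. Then $M$ is bounded on $L^2(\mathfrak m)$ and
on $L^\infty(\mathfrak m)$, and
\[
\int\min\{1,Mm\}^2\dd\mathfrak m\le C\,m(\R^N).
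\]
The constants depend only on $C_0$ and $j$.
\end{lemma}

\begin{proof}
Vitali's covering lemma gives
$\mathfrak m(\{Mm>\tau\})\le5^jC_0\,m(\R^N)/\tau$. Multiplying by $2\tau$ and
integrating over $(0,1)$ proves the displayed inequality. The $L^\infty$ bound
is immediate, and the $L^2$ bound follows by Marcinkiewicz interpolation.
\end{proof}

For the next statement see \cite[Proposition~17.1]{Maggi} and
\cite[Theorem~3.103 and Lemma~3.81]{AFP}. We apply it on $\Gamma_t$ and on
$\Gamma_t\times(-r,r)$ in local graph coordinates.

\begin{theorem}[Properties of $BV$ functions]\label{thm:BV}
\leavevmode
\begin{itemize}
\item[a)] If $\chi$ is the indicator function of a set of finite perimeter and
$\Phi$ is a $C^1$-diffeomorphism, then $\chi\circ\Phi\in BV_{loc}$ and
\[
\nabla(\chi\circ\Phi)
=|\det\nabla\Phi|^{-1}(\nabla\Phi)^T\,\Phi^{-1}_\#\nabla\chi.
\]
\item[b)] If $f(x,y)$ is a $BV$ function on the product of an open set and an
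interval, then $f(x,\cdot)\in BV$ for almost every $x$. The measures
$\partial_yf$ and $|\partial_yf|$, and hence $(\partial_yf)_-$, are the
integrals over $x$ of the corresponding measures of the sections.
\item[c)] If $h\in BV(B_\lambda(x))$ with $B_\lambda(x)\subset\R^j$, and $x$
is a Lebesgue point of $h$, then
\[
\int_{B_\lambda(x)}|h-h(x)|\le C(j)\,\lambda^{j+1}
\sup_{0<\tau\le\lambda}\tau^{-j}|\nabla h|(B_\tau(x)).
\]
\end{itemize}
\end{theorem}

\end{document}
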